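\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{block}[thm]{}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{notation}{Notation and conventions}
\newtheorem*{contents}{Contents}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}
\title{\bf Infinite generation of partial Torelli groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Livingston and Zimmermann proved that homologous epimorphisms from a
surface group onto a group $\Lambda$ become equivalent under the
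mapping class group after adding trivial handles. Galatius and
Randal-Williams computed the homology of their stabilizers, the partial
Torelli groups, in the limit of infinitely many handles. We construct a
finitely presented acyclic group $\Lambda$ such that the stabilizer of
every epimorphism onto $\Lambda$ with at least three trivial handles is
not finitely generated. If there are at least $3k$ trivial handles, its
$k$-th Betti number is infinite. For the same group the number of
handles needed to make two epimorphisms of a fixed genus equivalent is
unbounded. We give applications to braid equivalence of factorizations
and to moduli spaces of surfaces in a closed manifold. The proofs use
an action of $\Lambda$ on a tree-like union of Euclidean spaces.
\end{abstract}

\section*{Introduction}
Let $\Pi_g$ be the fundamental group of a closed oriented surface of
genus $g$, and let $\Gamma_g$ be the mapping class group of this
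surface relative to a disk. The group $\Gamma_g$ acts on the
epimorphisms $\phi:\Pi_g\to G$ onto a group $G$ and preserves the image
$[\phi]\in H_2(G)$ of the fundamental class. Let $\phi^{(m)}$ be
obtained from $\phi$ by adding $m$ handles with trivial monodromy. By a
classical theorem of Livingston \cite{Li} and Zimmermann \cite{Zi}, if
$[\phi]=[\psi]$ then $\phi^{(m)}$ and $\psi^{(m)}$ lie in one orbit for
some $m$. One may take $m=0$ when $G$ is a closed orientable surface
group and $[\phi]\neq 0$ (Gabai and Kazez \cite{GK}). For finite $G$
there is a bound on $m$ which depends only on $G$ (Dunfield and
Thurston \cite{DT}). In the parallel problem for a free group of rank
$n$, adding $n$ trivial generators always suffices, whatever $G$ is. It
is natural to ask whether $m$ can be bounded in terms of $g$ and $G$
when $G$ is finitely presented.

The stabilizers $\Gamma(\phi)\subseteq\Gamma_g$ were studied under the
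name of partial Torelli groups by Putman \cite{Pu}, who proved
homological stability for them when $G$ is finite or finitely generated
abelian. The Torelli group itself is not finitely generated in genus
two \cite{MM}. It is finitely generated in higher genus \cite{Jo2}, and
so is each term of the Johnson filtration when the genus is large
\cite{EH}, \cite{CEP}. For arbitrary $G$, Galatius and Randal-Williams
\cite{GRW} determined the limit of the groups $H_k(\Gamma(\phi^{(m)}))$
as $m\to\infty$. This limit is finitely generated if the homology
groups of $G$ are. A second natural question is whether, for finitely
presented $G$ with finitely generated homology, the group
$\Gamma(\phi^{(m)})$ is finitely generated, or at least has finite
Betti numbers, once $m$ is large.

We answer both questions in the negative, with one finitely presented
acyclic group $\Lambda$ (cf. Theorem~\ref{group}). There are
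epimorphisms onto $\Lambda$ of a fixed genus, necessarily homologous,
for which the number of handles needed is arbitrarily large (cf.
Theorem~\ref{orbits}). For \emph{every} epimorphism $\phi$ onto
$\Lambda$ and \emph{every} $m\geq 3$ the group $\Gamma(\phi^{(m)})$ is
not finitely generated. More precisely $H_k(\Gamma(\phi^{(m)});\QQ)$ is
infinite-dimensional for $1\leq k\leq m/3$, and so is its image after
any finite number of further stabilizations (cf. Theorem~\ref{stab}).
In the limit, however, one obtains just the stable homology of the
mapping class groups. From the first result we deduce that the number
of cancelling pairs needed to make two factorizations of fixed length
braid-equivalent can be unbounded (cf. Corollary~\ref{braid}). We
extend the second one to moduli spaces of surfaces in a background
space $X$, which Cohen and Madsen \cite{CM} studied for simply
connected $X$. The extension holds for every $X$ with fundamental group
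$\Lambda$, for instance for a closed $4$-manifold (cf.
Theorem~\ref{background}). The group $\Lambda$ is obtained from
Higman's embedding theorem. We do not claim that it has a finite
classifying space.

The group $\Lambda$ acts on a complex glued from copies of $\RR^3$. For
every $N\geq 3$ it contains a subgroup $\ZZ^3$ which acts on one of
these copies with quotient $\RR^3/N\ZZ^3$. Projecting to the translates
of this copy we map chains of $\Lambda$ to chains of the torus. Main
Lemma~\ref{main} says that this is a chain map up to an error
independent of $N$. The group $\Gamma_g$ is finitely presented, so for
fixed $g$ only finitely many identities between chains have to be
checked, and in a large torus the errors are homologically trivial. In
this way the homology of all large tori gives invariants in genus $g$,
although $\Lambda$ is acyclic.

The idea of summing truncated projections comes from the extension of
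quasi-cocycles by Hull and Osin \cite{HO} and by Frigerio, Pozzetti and
Sisto \cite{FPS}. Our homomorphisms $\Gamma(\phi)\to\RR$ are modelled
on the mapping torus description of Johnson's homomorphism \cite{Jo1}.
The mapping classes which they detect create a cancelling pair of
handles, conjugate one of the two, and cancel the pair again. The
handle slides used for this are those of \cite{Li} and \cite{DT}. Their
counterpart for branch points is due to Graber, Harris and Starr
\cite{GHS} and, for arbitrary groups, to Kanev \cite{Ka}. It is used in
\ref{wreath}.

\begin{notation}
Homology is integral unless other coefficients are shown. A group is
acyclic if it has the homology of a point. For $g\geq 1$ we let
$\Sigma_g$ be a compact oriented surface of genus $g$ with one boundary
circle, $\Gamma_g=\pi_0\mathrm{Diff}_{\partial}(\Sigma_g)$, and
\[
\Pi_g=\pi_1(\Sigma_g/\partial\Sigma_g)=
\langle\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g\mid
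[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\rangle .
\]
The group $\Gamma_g$ is finitely presented, it maps onto
$\mathrm{Sp}(2g,\ZZ)$, and it induces all orientation preserving
automorphisms of $\Pi_g$, including the inner ones (see \cite{FM}).

A \emph{Hurwitz system} of genus $g$ with values in $G$ is a
homomorphism $\phi:\Pi_g\to G$, written as the tuple
$(\phi(\alpha_1),\phi(\beta_1),\ldots,\phi(\alpha_g),\phi(\beta_g))$.
It is \emph{generating} if it is onto. For $\gamma\in\Gamma_g$ we let
$\phi\gamma=\phi\circ\gamma$. We write $\sim$ for the resulting
equivalence relation and $\Gamma(\phi)$ for the stabilizer of $\phi$.
Concatenation of tuples is denoted by $\oplus$. It is compatible with
the homomorphism $\Gamma_g\times\Gamma_h\to\Gamma_{g+h}$ given by
boundary connected sum. We let $\phi^{(m)}=\phi\oplus(1,1,\ldots,1,1)$,
with $2m$ new entries. The standard basis of $\ZZ^3$ is $e_1,e_2,e_3$.
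\end{notation}

\begin{contents}
1. Trees of flats,\;
2. The main lemma,\;
3. The orbits,\;
4. The stabilizers,\;
5. The case of a background space.
\end{contents}

\section{Trees of flats}

\begin{block}\label{flats}
We triangulate $\RR^3$ by the barycentric subdivision of the tiling by
unit cubes. The \emph{type} of a vertex is the dimension of the face of
which it is the centre. Every tetrahedron has one vertex of each of the
types $0,1,2,3$, and every simplex has diameter $<1$. Let $N\geq 3$. A
\emph{flat of size $N$} is a simplicial complex identified with this
one, the identification being given up to a translation by $N\ZZ^3$. An
isomorphism of flats of size $N$ is a map which in these coordinates is
a translation by an element of $N\ZZ^3$.
\end{block}

\begin{dfn}
Let $Z$ be a simplicial complex whose vertices have types. Suppose that
$Z$ is the union of a given nonempty family of subcomplexes, each of
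which is a flat with the induced types. We call $Z$ a \emph{tree of
flats} if the flats are the vertices of some tree $\mathcal T$ such
that:
\begin{itemize}
\item[(T1)] the flats containing any given simplex form a subtree of
$\mathcal T$;
\item[(T2)] two flats adjacent in $\mathcal T$ meet in a single
nonempty closed simplex.
\end{itemize}
An \emph{action} on $Z$ is an action by type preserving simplicial
automorphisms which map each flat isomorphically onto a flat of the
same size. It is not required to preserve $\mathcal T$.
\end{dfn}

A tree of flats is contractible. Indeed, a leaf of a finite subtree of
$\mathcal T$ meets the union of the other flats of this subtree in a
simplex, by (T1) and (T2). So by induction the union of the flats of
any finite subtree is contractible.

\begin{lem}\label{glue}
Let $\mathcal S$ be a tree whose vertices are alternately black and
white. Suppose given a tree of flats $Z_u$ for every black vertex $u$,
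a simplex $\sigma_w$ for every white vertex $w$, and a type preserving
simplicial embedding $\sigma_w\to Z_u$ for every edge $uw$. Let $Z$ be
obtained from $\bigsqcup Z_u$ by identifying, for each $w$, all the
images of $\sigma_w$. Then $Z$ is a tree of flats, whose flats are
those of the $Z_u$.
\end{lem}
\begin{proof}
Since $\mathcal S$ is a tree and the gluing maps are injective, each
$Z_u$ embeds in $Z$, and the vertices of $\mathcal S$ whose complexes
contain a given point form a subtree. In particular $Z$ is a simplicial
complex, and $Z_u\cap Z_{u'}=\sigma_w$ for distinct neighbours $u,u'$
of $w$. For every edge $uw$ choose a flat $F_{uw}\subseteq Z_u$
containing $\sigma_w$. For every $w$ choose one of the flats $F_{uw}$
and join it by new edges to the others with the same $w$. Together with
the trees $\mathcal T_u$ these edges form a tree, which satisfies (T2).
Let $\sigma$ be a simplex. The flats of $Z_u$ containing $\sigma$ are
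connected in $\mathcal T_u$, and if $\sigma\subseteq\sigma_w$ then all
the $F_{uw}$ contain $\sigma$. This gives (T1).
\end{proof}

\begin{block}\label{embed}
By a \emph{recursive presentation} we mean a presentation with finitely
or countably many generators and a recursively enumerable set of
relators. Let $G$ be given by such a presentation. The explicit
embedding of Higman, Neumann and Neumann \cite{HNN} places $G$ in a
recursively presented group with two generators. The latter embeds in a
finitely presented group by Higman's theorem \cite{Hi}. Every finitely
presented group embeds in a finitely presented acyclic group by a
theorem of Baumslag, Dyer and Miller \cite{BDM}. Hence \emph{there is
an embedding of $G$ in a finitely presented acyclic group under which
the images of the generators can be computed}.
\end{block}

\begin{thm}\label{group}
There are a finitely presented acyclic group $\Lambda$, an action of
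$\Lambda$ on a tree of flats $Z$, and a vertex $x_0\in Z$ with the
following property. For every $N\geq 3$ there are a flat $F_N\ni x_0$
of size $N$ and a homomorphism $\iota_N:\ZZ^3\to\Lambda$ such that
$\iota_N(v)$ preserves $F_N$ and translates it by $Nv$.
\end{thm}
\begin{proof}
We consider groups $G$ acting on a tree of flats with a distinguished
tetrahedron $\Delta$, subject to the following conditions.
\begin{itemize}
\item[(a)] $G$ acts simply transitively on the tetrahedra.
\item[(b)] For each $N\geq 3$ there are a flat $F_N\supset\Delta$ of
size $N$ and a homomorphism $\iota_N:\ZZ^3\to G$ as in the theorem.
\item[(c)] $G$ has a recursive presentation in which the stabilizer
$G_\tau$ of each face $\tau$ of $\Delta$ is generated by a recursively
enumerable set of words.
\end{itemize}
Since types are preserved, $G_\tau$ fixes $\tau$ pointwise. By (a) the
quotient of the complex by $G$ is $\Delta$.

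\begin{stepa}
\emph{There is a group satisfying} (a)--(c). Let $\ZZ^3$ act on a flat
$F_N$ of size $N$ through the translations by $N\ZZ^3$. Choose
representatives $\Delta_{N,1},\Delta_{N,2},\ldots$ of the finitely many
orbits of tetrahedra. Consider the graph of groups with one white
vertex carrying the trivial group, with a black vertex carrying $\ZZ^3$
for each $N\geq 3$, and with an edge $(N,j)$ carrying the trivial group
for each $\Delta_{N,j}$. This edge joins the white vertex to the vertex
$N$. Let $G$ be the fundamental group with respect to the maximal tree
formed by the edges $(N,1)$. It is the free product of the groups
$\ZZ^3$ and a free group.

We assign a tetrahedron $\Delta$ to the white vertex, the flat $F_N$ to
the vertex $N$, and the type preserving map $\Delta\to\Delta_{N,j}$ to
the edge $(N,j)$. We extend these data equivariantly to the Bass--Serre
tree $\mathcal S$ (see \cite{Se}) and apply Lemma~\ref{glue}. The edges
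at a black vertex of $\mathcal S$ correspond bijectively to the
tetrahedra of its flat. So the tetrahedra of the glued complex
correspond bijectively to the white vertices, which gives (a).
Condition (b) is clear. The path in $\mathcal S$ from $\Delta$ to
$g\Delta$ is a sequence of tetrahedra in which consecutive terms lie in
a common flat. The element $g$ fixes $\tau$ if and only if consecutive
terms always have the same face of the type of $\tau$. This can be read
from the normal form of $g$, which gives (c).
\end{stepa}

\begin{stepa}\label{enlarge}
\emph{Let $G$, acting on $Z$, satisfy {\rm (a)--(c)} and let $\sigma$
be a proper face of $\Delta$. Then there is a group $G'$ satisfying
{\rm (a)--(c)} such that $G'_\sigma$ is finitely presented and acyclic,
and $G'_\tau=G_\tau$ for all faces $\tau\not\subseteq\sigma$.}

Let $A=G_\sigma$. Embed $G$ in a finitely presented acyclic group $B$
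as in \ref{embed}, restrict this embedding to $A$, and let $G'=G*_AB$.
By (c) this group has a recursive presentation. Its Bass--Serre tree
$\mathcal S$ has black vertices $G'/G$, white vertices $G'/B$ and edges
$G'/A$. To the black vertices we assign the components of
$G'\times_GZ$. To the white ones we assign the components of
$G'\times_B\sigma$, where $B$ acts trivially on $\sigma$.
Lemma~\ref{glue} yields a tree of flats with an action of $G'$. No
tetrahedra are identified, so (a) and (b) hold.

Let $\tau\not\subseteq\sigma$. Comparing types one sees that $\tau$
lies in no translate of $\sigma$. So it lies in only one copy of $Z$,
and $G'_\tau=G_\tau$. Let $\tau\subseteq\sigma$, and let
$\mathcal S_\tau$ be the subtree of vertices whose complexes contain
$\tau$. Its edges at the vertex $G$ are the $gA$ with $g\in G$ and
$\tau\subseteq g\sigma$, that is with $g\in G_\tau$. Its edges at the
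vertex $B$ are the $bA$ with $b\in B$. Since $\mathcal S_\tau$ is
connected, the subgroup $\langle G_\tau,B\rangle$ of $G'_\tau$ is
transitive on its edges. This subgroup contains the edge stabilizer
$A$, so $G'_\tau=\langle G_\tau,B\rangle$. This proves (c), and it
shows that $G'_\sigma=B$.
\end{stepa}

\begin{stepa}
We apply Step~\ref{enlarge} to the four triangles of $\Delta$, then to
the six edges, and then to the four vertices. Once a face has been
treated, the later steps do not change its stabilizer. We obtain a
group $\Lambda$ acting on a contractible complex with quotient
$\Delta$, all of whose simplex stabilizers are finitely presented and
acyclic. A group which acts cocompactly on a simply connected complex,
with finitely presented vertex stabilizers and finitely generated edge
stabilizers, is finitely presented \cite{Br1}. In the spectral sequence
\[
E^1_{pq}=\bigoplus_{\tau\subseteq\Delta,\ \dim\tau=p}H_q(\Lambda_\tau)
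\ \Longrightarrow\ H_{p+q}(\Lambda)
\]
(see \cite{Br2}, VII.7) only the row $q=0$ is nonzero, and it is the
chain complex of $\Delta$. So $\Lambda$ is acyclic. We take for $x_0$ a
vertex of $\Delta$.\qedhere
\end{stepa}
\end{proof}

For the rest of the paper we fix $\Lambda$, $Z$, $x_0$, $F_N$,
$\iota_N$ and a tree $\mathcal T$ for $Z$.

\section{The main lemma}

\begin{block}\label{proj}
Let $F$ be a flat and let $x$ be a vertex of $Z$. Consider the edge
paths which start at $x$, end in $F$ and have no other vertex in $F$.
Their end points form a nonempty set $E_F(x)$. If $x\in F$ then
$E_F(x)=\{x\}$.

For a neighbour $F'$ of $F$ in $\mathcal T$, let $Z(F,F')$ be the union
of the flats in the component of $\mathcal T-\{F\}$ containing $F'$. It
is connected. By (T1) it meets the union of the remaining flats exactly
in the simplex $F\cap F'$. So a path cannot leave $Z(F,F')$ before it
reaches $F$, and
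\begin{equation}\label{gate}
E_F(x)\subseteq F\cap F'\qquad\text{for every vertex }x\in Z(F,F').
\end{equation}
In particular $E_F(x)$ is always finite. We let $p_F(x)\in F$ be its
barycentre. The definition of $p_F$ does not involve $\mathcal T$, so
$p_{gF}(gx)=g\,p_F(x)$ for $g\in\Lambda$. We say that $F$ is
\emph{large} for a tuple of vertices if two of their projections to $F$
are at distance $>2$.
\end{block}

\begin{lem}\label{four}
\begin{itemize}
\item[\rm(i)] Only finitely many flats are large for a given tuple of
vertices.
\item[\rm(ii)] Given vertices $x,y,z$, there are at most four flats $F$
which are large for $(x,y,z)$ and for which $p_F(x),p_F(y),p_F(z)$ are
pairwise distinct.
\end{itemize}
\end{lem}
\begin{proof}
For each vertex of the tuple choose a flat containing it. Let
$\mathcal T_0$ be the finite subtree spanned by these flats. If
$F\notin\mathcal T_0$, then by Eq.\eqref{gate} all the projections lie
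in one simplex, so $F$ is not large. This proves (i).

In (ii) the tree $\mathcal T_0$ consists of a centre and three legs,
possibly empty. It suffices to show that each leg contains at most one
flat with the stated properties. Consider the leg leading to the flat
chosen for $z$. Let $F$ be the large flat on it which is nearest to the
centre, and let $F'$ be any later flat of the leg. Let $F^-$ and $F^+$
be the neighbours of $F$ in $\mathcal T_0$ towards the centre and away
from it. Then $x,y\in Z(F,F^-)$ and $z\in Z(F,F^+)$. By Eq.\eqref{gate}
the three projections lie in the union of the simplices $F\cap F^-$ and
$F\cap F^+$. Since $F$ is large, these simplices are disjoint. By (T1)
the complexes $Z(F,F^-)$ and $Z(F,F^+)$ are then disjoint as well. The
first one is connected and the second one contains $F'$. So $x$ and $y$
are joined by a path which misses $F'$, and $p_{F'}(x)=p_{F'}(y)$.
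\end{proof}

\begin{block}\label{affine}
We use the following chains on the torus $\RR^3/N\ZZ^3$. Let $A_k(N)$
be the abelian group generated by symbols
$\langle y_0,\ldots,y_k\rangle$ with $y_i\in\RR^3$. A symbol is
alternating in its entries, it is zero if two entries coincide, and it
is unchanged when all entries are translated by the same vector of
$N\ZZ^3$. Thus $A_k(N)$ is free, with one generator for each class of
$(k+1)$-element subsets modulo $N\ZZ^3$. The usual boundary formula
makes $A_*(N)$ a chain complex. Integration over affine simplices
defines homomorphisms
\[
\mathrm{area}=N^{-2}\!\int dx\wedge dy:A_2(N)\to\RR,\qquad
\mathrm{vol}=N^{-3}\!\int dx\wedge dy\wedge dz:A_3(N)\to\RR .
\]
By Stokes' formula both vanish on boundaries.
\end{block}

\begin{lem}\label{small}
Let $k\geq 1$. Let $y\in A_k(N)$ be a cycle which is a sum of at most
$L$ symbols of diameter $\leq L$. If $N>L^2$, then $y$ is the boundary
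of a sum of at most $L$ symbols of diameter $\leq L^2$.
\end{lem}
\begin{proof}
Call two terms of $y$ adjacent if they have a common entry modulo
$N\ZZ^3$. Terms in different connected classes have no face in common,
so each class is a cycle. We may therefore assume that there is only
one class. Translating the terms one after another we arrange that the
corresponding simplices have connected union in $\RR^3$. This union has
diameter $\leq L^2<N$, so entries which are congruent modulo $N\ZZ^3$
are equal. Hence the faces cancel without the use of translations, and
$y$ is the boundary of its cone over one of the entries.
\end{proof}

\begin{block}\label{cN}
For a group $G$ let $C_k(G)$ be the free abelian group on the tuples
$(g_0,\ldots,g_k)$ modulo simultaneous left translation. This is the
standard complex computing $H_*(G)$. A homomorphism of groups and the
induced chain map are denoted by the same letter. Let $k\geq 1$ and let
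$s=(g_0,\ldots,g_k)$ be a tuple in $\Lambda$. We define
\[
c_N(s)\ =\ \sum_F\ \langle p_F(g_0x_0),\ldots,p_F(g_kx_0)\rangle\ \in\ A_k(N),
\]
where $F$ runs over the flats of size $N$ which are large for
$(g_0x_0,\ldots,g_kx_0)$. The sum is finite by Lemma~\ref{four}~(i). It
does not change under left translation of $s$, so we obtain a
homomorphism $c_N:C_k(\Lambda)\to A_k(N)$.

Let $d_N:C_*(\ZZ^3)\to A_*(N)$ be the chain map induced by
$v\mapsto x_0+Nv$, where $x_0$ is regarded as a point of $F_N$.
\end{block}

\begin{mainlem}\label{main}
\begin{itemize}
\item[\rm(i)] Let $2\leq k\leq 4$ and let $s=(g_0,\ldots,g_k)$ be a
tuple in $\Lambda$. For every $N$ the chain
$\partial c_N(s)-c_N(\partial s)$ is a sum of at most $200$ symbols of
diameter $\leq 2$.
\item[\rm(ii)] In positive degrees $c_N\circ\iota_N=d_N$, and
$c_M\circ\iota_N=0$ for $M\neq N$.
\end{itemize}
\end{mainlem}
\begin{proof}
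(i)\quad Write $y_j=p_F(g_jx_0)$. A flat which is large for a face of
$s$ is large for $s$. So the chain in question is the sum of the terms
$(-1)^i\langle y_0,\ldots,\widehat{y_i},\ldots,y_k\rangle$ over the
pairs $(F,i)$ such that $F$ has size $N$ and is large for $s$, but not
for its $i$-th face. These terms have diameter $\leq 2$.

Consider a nonzero term. The points $y_j$ with $j\neq i$ are pairwise
distinct, and $|y_i-y_j|>2$ for some $j$. Choose $l\neq i,j$. Then
$y_l\neq y_j$, and $y_l\neq y_i$ since $|y_l-y_j|\leq 2$. So $F$ is one
of the at most four flats which Lemma~\ref{four}~(ii) associates with
$(g_ix_0,g_jx_0,g_lx_0)$. There are at most $10$ triples of indices and
at most $5$ faces, which gives at most $200$ terms.

\smallskip
(ii)\quad The vertices $\iota_N(v)x_0=x_0+Nv$ lie in $F_N$. By
Eq.\eqref{gate} no other flat is large for a tuple of such vertices.
Since $N\geq 3$, the flat $F_N$ is large unless all the vertices
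coincide, and in this case the symbol is zero.
\end{proof}

\begin{block}\label{bounded}
Let us fix a genus $g$. We shall consider chains in $A_*(N)$ which
depend on $N$ and on a homomorphism $\Phi$ into $\Lambda$. Such a chain
is called \emph{bounded} if it is a sum of at most $L$ symbols of
diameter $\leq L$, where $L$ depends on neither $N$ nor $\Phi$. We
write $y\approx y'$ if $y-y'$ is the sum of a boundary and a bounded
chain. Main Lemma~\ref{main}~(i) and Lemma~\ref{small} give the
following two rules.
\begin{itemize}
\item[(R1)] Let $v$ be a fixed chain of degree $2$, $3$ or $4$ of a
fixed group $G$. Then $\partial c_N(\Phi v)-c_N(\Phi\,\partial v)$ is
bounded as $\Phi:G\to\Lambda$ varies. In particular
$c_N(\Phi\,\partial v)\approx 0$.
\item[(R2)] For $N$ large, a bounded cycle of positive degree is the
boundary of a bounded chain. In particular, if $y\approx y'$ are cycles
of positive degree, then $y-y'$ is a boundary.
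\end{itemize}
For each $g$ we shall apply (R2) with only finitely many constants $L$.
We denote by $N_0(g)$ an integer such that all these applications are
valid for $N\geq N_0(g)$.
\end{block}

\begin{pro}\label{inv}
Let $N\geq N_0(g)$. The construction below associates with each Hurwitz
system $\phi$ of genus $g$ with values in $\Lambda$, and with each
$\gamma\in\Gamma_g$, real numbers $q_N(\phi)$ and $u_N(\phi,\gamma)$
such that
\begin{equation}\label{cocycle}
q_N(\phi\gamma)=q_N(\phi),\qquad
u_N(\phi,\gamma\gamma')=u_N(\phi,\gamma)+u_N(\phi\gamma,\gamma').
\end{equation}
In particular $u_N(\phi,\cdot)$ is a homomorphism on $\Gamma(\phi)$.
\end{pro}
\begin{proof}
\begin{stepb}
\emph{Choices which depend only on $g$.} Choose a cycle
$z\in C_2(\Pi_g)$ representing the fundamental class. Choose a finite
generating set of $\Gamma_g$ closed under inversion, and a finite set
of relators which contains the words $aa^{-1}$. Then two words
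represent the same element if and only if they differ by insertions and
deletions of relators. For each generator $a$ choose $w_a\in C_3(\Pi_g)$
with $\partial w_a=az-z$. For a word $\omega=a_1\cdots a_l$ let
\[
w_\omega=\sum_{i=1}^{l}a_1\cdots a_{i-1}w_{a_i},
\qquad\text{so that}\qquad \partial w_\omega=\omega z-z .
\]
If $\omega$ is a relator, then $w_\omega$ is a cycle. Since
$H_3(\Pi_g)=0$ we may choose $v_\omega\in C_4(\Pi_g)$ with
$\partial v_\omega=w_\omega$.
\end{stepb}

\begin{stepb}
\emph{Definition of $q_N$.} By (R1) the cycle $\partial c_N(\phi z)$ is
bounded. By (R2) we may choose, for every $\phi$, a $2$-cycle $Y(\phi)$
such that $Y(\phi)-c_N(\phi z)$ is bounded. We let
\[
q_N(\phi)=\mathrm{area}\,Y(\phi).
\]
Let $a$ be a generator. By (R1) the cycle
$\partial c_N(\phi w_a)-Y(\phi a)+Y(\phi)$ is bounded. By (R2) we may
choose a $3$-chain $W(\phi,a)$ such that $W(\phi,a)-c_N(\phi w_a)$ is
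bounded and
\[
\partial W(\phi,a)=Y(\phi a)-Y(\phi).
\]
Hence $q_N(\phi a)=q_N(\phi)$, which proves the first identity.
\end{stepb}

\begin{stepb}
\emph{Definition of $u_N$.} For a word $\omega=a_1\cdots a_l$ let
\[
W(\phi,\omega)=\sum_{i=1}^{l}W(\phi a_1\cdots a_{i-1},a_i).
\]
Its boundary is $Y(\phi\omega)-Y(\phi)$. For each fixed word $\omega$
we have
\begin{equation}\label{W}
W(\phi,\omega)\approx c_N(\phi w_\omega).
\end{equation}
If $\omega$ is one of the finitely many relators, then $W(\phi,\omega)$
is a cycle and $W(\phi,\omega)\approx c_N(\phi\,\partial v_\omega)\approx 0$.
By (R2) it is a boundary, so its volume is zero. This holds for all
$\phi$. Therefore inserting a relator into an arbitrary word $\omega$
does not change $\mathrm{vol}\,W(\phi,\omega)$. We let
\[
u_N(\phi,\gamma)=\mathrm{vol}\,W(\phi,\omega),
\]
where $\omega$ is any word representing $\gamma$. The second identity
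follows by concatenating words.\qedhere
\end{stepb}
\end{proof}

\section{The orbits}

\begin{block}\label{stable}
The theorem of Livingston and Zimmermann states that if $\phi$ and
$\psi$ are generating Hurwitz systems of the same genus with values in
a group $G$, and if $[\phi]=[\psi]$, then $\phi^{(m)}\sim\psi^{(m)}$
for some $m$. In this form it is also the degree zero part of the
theorem quoted in \ref{GRW} below. Since $H_2(\Lambda)=0$, it applies
to any two generating systems of the same genus with values in
$\Lambda$.

We fix generators $s_1,\ldots,s_r$ of $\Lambda$. Then
$\xi=(s_1,1,\ldots,s_r,1)$ is a generating system of genus $r$.
\end{block}

\begin{thm}\label{orbits}
Let $\phi$ be a generating Hurwitz system of genus $h$ with values in
$\Lambda$. Consider the generating systems of genus $h+1$
\[
\phi_N=\phi\oplus(\iota_N(e_1),\iota_N(e_2)),\qquad N\geq 3 .
\]
Each of them becomes equivalent to $\phi^{(1)}$ after finitely many
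trivial handles are added to both. However, for every $m$ the systems
$\phi_N^{(m)}$ with $N\geq N_0(h+1+m)$ are pairwise inequivalent, and
none of them is equivalent to $\phi^{(m+1)}$.
\end{thm}
\begin{proof}
The first claim is contained in \ref{stable}. Let $g=h+1+m$. Let
$\rho:\Pi_g\to\Pi_h*\ZZ^3$ send the first $h$ pairs of generators to
those of $\Pi_h$, the next pair to $(e_1,e_2)$, and the other
generators to the identity. Then $\phi_N^{(m)}=\Phi\rho$, where $\Phi$
equals $\phi$ on $\Pi_h$ and $\iota_N$ on $\ZZ^3$. Replacing $\iota_N$
by the trivial homomorphism one obtains $\phi^{(m+1)}$.

Let $z'$ and $t$ be the images of $\rho z$ under the retractions onto
$\Pi_h$ and $\ZZ^3$. Since $H_2$ of a free product is the direct sum of
the groups $H_2$ of the factors, $\rho z=z'+t+\partial v$ for a fixed
chain $v$. Let $M\geq N_0(g)$. By (R1) we have in $A_2(M)$
\[
Y(\phi_N^{(m)})\approx c_M(\phi z')+c_M(\iota_Nt),\qquad
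Y(\phi^{(m+1)})\approx c_M(\phi z').
\]
By Main Lemma~\ref{main}~(ii) the chain $c_M(\iota_Nt)$ is zero for
$M\neq N$, and it is the cycle $d_N(t)$ for $M=N$. The cycle $t$
represents $\pm e_1\wedge e_2\in H_2(\ZZ^3)$, so
$\mathrm{area}\,d_N(t)=\pm1$. Subtracting the two relations and
applying (R2) we obtain
\[
q_M(\phi_N^{(m)})-q_M(\phi^{(m+1)})=\pm\delta_{MN}.
\]
The theorem follows, since $q_M$ is constant on equivalence classes.
\end{proof}

The next lemma is well known (cf. \cite{Li}, \cite{DT}). It describes
systems which can be trivialized without adding handles.

\begin{lem}\label{absorb}
Let $\phi$ be a generating Hurwitz system of genus $h$ with values in a
group $G$.
\begin{itemize}
\item[\rm(i)] For every $\nu\in G$ one has
$\phi\oplus(\nu,1)\sim\phi^{(1)}$.
\item[\rm(ii)] Let $\psi$ be a system of genus $l$ with values in
$\ZZ^3$ such that $[\psi]=0$. Then $\phi\oplus\iota\psi\sim\phi^{(l)}$
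for every homomorphism $\iota:\ZZ^3\to G$.
\end{itemize}
\end{lem}
\begin{proof}
(i)\quad The systems which kill $\beta_{h+1}$ factor through
$\Pi_h*\langle\alpha_{h+1}\rangle$. Cut the surface along a simple
closed curve representing $\beta_{h+1}$, slide one of the two holes
along a loop in the first $h$ handles, and glue back. In this way, for
any $x\in\Pi_h$, one obtains a mapping class which induces on this free
product the identity of $\Pi_h$ and
$\alpha_{h+1}\mapsto\alpha_{h+1}x$. We choose $x$ with
$\phi(x)=\nu^{-1}$.

\smallskip
(ii)\quad The three coordinates of $\psi$ are classes in $H^1(\Pi_l)$.
Their pairwise cup products are the coordinates of
$[\psi]\in\bigwedge^2\ZZ^3$, so they vanish. Hence the three classes
lie in a Lagrangian direct summand. The group $\mathrm{Sp}(2l,\ZZ)$ is
transitive on such summands, so $\psi\sim(\nu_1,0,\ldots,\nu_l,0)$ for
some $\nu_i\in\ZZ^3$. It remains to apply (i) $l$ times.
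\end{proof}

\begin{block}\label{wreath}
We give an application to coverings of the sphere. Let
$G=\Lambda^3\rtimes S_3$ be the automorphism group of the free
$\Lambda$-set $\Lambda\times\{1,2,3\}$. It is finitely presented. Let
$C$ be the conjugacy class in $G$ of a transposition of $S_3$. It
consists of the involutions $(ij;\lambda)$ which exchange $(x,i)$ with
$(x\lambda,j)$ for all $x\in\Lambda$ and fix the third sheet. By a
\emph{factorization} of length $n$ we mean a tuple
$(t_1,\ldots,t_n)\in C^n$ which generates $G$ and has product $1$. The
Artin braid group acts on the factorizations in the usual way. By
\cite{Ka}, Main Lemma~2.1, conjugating an adjacent pair with product
$1$ by an element of the group generated by the other entries does not
change the braid orbit. Hence the orbit of $(t_1,\ldots,t_n,t,t)$ does
not depend on $t\in C$. We say that it is obtained by \emph{adding a
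cancelling pair}.
\end{block}

\begin{cor}\label{braid}
Any two factorizations of the same length become braid-equivalent after
adding finitely many cancelling pairs. For factorizations of length
$2r+6$ the number of pairs needed is unbounded.
\end{cor}
\begin{proof}
We first show that a tuple of elements of $C$ generates $G$ if the
group $H$ which it generates is transitive on $\Lambda\times\{1,2,3\}$.
Two of its entries map to different transpositions of $S_3$. So after
conjugating by an element of $\Lambda^3$ we may assume that
$S_3\subseteq H$. Conjugating $(12;\lambda)$ by $(23;\mu)$ gives
$(13;\lambda\mu)$, and $(12;\lambda)=(21;\lambda^{-1})$. Hence the
elements $\lambda$ with $(12;\lambda)\in H$ form a subgroup $\Lambda'$.
The entries of the tuple preserve $\Lambda'\times\{1,2,3\}$, so
$\Lambda'=\Lambda$ and $C\subseteq H$. The quotient of $G$ by
$\langle C\rangle$ is $H_1(\Lambda)=0$, so $H=G$.

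Therefore a factorization of length $n$, up to conjugation, is the same
as a connected simple triple covering $S\to S^2$ branched in $n$ given
points, together with a connected unramified principal
$\Lambda$-covering of $S$. The surface $S$ has genus $g=n/2-2$. We
obtain a surjective map from braid orbits of factorizations to
equivalence classes of generating systems of genus $g$.

This map is injective. Indeed, by the theorem of Clebsch and Hurwitz we
may assume, after applying a braid, that two given factorizations have
the same covering $S\to S^2$. Every orientation preserving
homeomorphism of $S$ is isotopic to the lift of a homeomorphism of
$S^2$ which preserves the branch locus (see \cite{BE}, Section~4). So
if the two systems are equivalent, the factorizations are conjugate
after applying another braid. Finally, simultaneous conjugation by any
$t_i$, hence by any element of $G$, is effected by a braid, because
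$t_1\cdots t_n=1$.

Adding a cancelling pair replaces two disks of $S$ by an annulus over
which the $\Lambda$-covering is trivial. By Lemma~\ref{absorb}~(i) this
replaces the class of $\phi$ by that of $\phi^{(1)}$. The corollary now
follows from \ref{stable} and from Theorem~\ref{orbits} with
$\phi=\xi$.
\end{proof}

\section{The stabilizers}

\begin{block}\label{push}
Let $\theta=(e_1,e_2,e_3,0)$. This is a Hurwitz system of genus $2$
with values in $\ZZ^3$. Fix an element of $\Gamma_2$ which acts on
$\Pi_2$ as $x\mapsto\alpha_2x\alpha_2^{-1}$. It fixes $\theta$, since
$\ZZ^3$ is abelian. Let $g=a+2+b$ with $a,b\geq1$. Placing this element
on the handles $a+1$ and $a+2$ we obtain an element
$\gamma\in\Gamma_g$, which we call the \emph{push} on these handles.
\end{block}

\begin{lem}\label{value}
Let $\eta$ and $\eta'$ be arbitrary Hurwitz systems of genus $a$ and
$b$ with values in $\Lambda$, let $N\geq3$, and let
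$\chi=\eta\oplus\iota_N\theta\oplus\eta'$. Then $\gamma\in\Gamma(\chi)$
and
\[
u_M(\chi,\gamma)=\pm\delta_{MN}\qquad\text{for all }M\geq N_0(g).
\]
\end{lem}
\begin{proof}
Fix a word $\omega$ representing $\gamma$ and let $w=w_\omega$. Let
$\rho$ be the composition
\[
\Pi_g\longrightarrow\Pi_a*\Pi_2*\Pi_b\longrightarrow\Pi_a*\ZZ^3*\Pi_b ,
\]
where the second arrow is $\theta$ on the middle factor. Then
$\chi=\Phi\rho$, where $\Phi$ equals $\eta,\iota_N,\eta'$ on the three
factors. We have $\rho\gamma=\rho$. So $\gamma$ fixes $\chi$, and
$\rho w$ is a cycle. Let $t$ be its image under the retraction onto
$\ZZ^3$. Since $H_3(\Pi_a)=H_3(\Pi_b)=0$, we have $\rho w=t+\partial v$
for a fixed chain $v$. By Eq.\eqref{W} and (R1) we obtain in $A_3(M)$
\[
W(\chi,\omega)\approx c_M(\Phi\rho w)\approx c_M(\iota_Nt).
\]
The left-hand side is a cycle. By Main Lemma~\ref{main}~(ii) the
right-hand side is zero for $M\neq N$, and it is the cycle $d_N(t)$ for
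$M=N$. By (R2) it remains to prove that $\mathrm{vol}\,d_N(t)=\pm1$.

Let $z'$ and $w'$ be the images of $z$ and $w$ under the projection
$\Pi_g\to\Pi_2$, so that $t=\theta w'$. Modulo left translations,
conjugation by $\alpha_2$ acts on tuples as right translation by
$\alpha_2^{-1}$. Hence $\partial w'=z'\alpha_2^{-1}-z'$. This is also
the boundary of the prism $Pz'$, where
\[
P(g_0,g_1,g_2)=\sum_{i=0}^{2}(-1)^i
(g_0,\ldots,g_i,g_i\alpha_2^{-1},\ldots,g_2\alpha_2^{-1}).
\]
Since $H_3(\Pi_2)=0$, the chain $t$ differs from $\theta Pz'$ by a
boundary. Now $\theta Pz'$ is the prism in the direction $-e_3$ over
the cycle $\theta z'$, which represents $\pm e_1\wedge e_2$. Therefore
$\mathrm{vol}\,d_N(t)=\pm\mathrm{area}\,d_N(\theta z')=\pm1$.
\end{proof}

\begin{thm}\label{stab}
Let $\phi$ be any generating Hurwitz system with values in $\Lambda$.
Let $k\geq 1$ and $3k\leq m\leq m'$. Then the image of the
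stabilization map
\[
H_k(\Gamma(\phi^{(m)});\QQ)\longrightarrow H_k(\Gamma(\phi^{(m')});\QQ)
\]
is infinite-dimensional. In particular, for every $m\geq3$ the group
$\Gamma(\phi^{(m)})$ is not finitely generated, and its $k$-th Betti
number is infinite for $1\leq k\leq m/3$.
\end{thm}
\begin{proof}
Let $\psi=\theta\oplus(e_2,e_1)$. The last handle of $\psi$ cancels the
first one in homology: $[\psi]=e_1\wedge e_2+e_2\wedge e_1=0$. Let $h$
be the genus of $\phi$ and let $g=h+m'$. For every sequence
$\underline N=(N_1<\cdots<N_k)$ with $N_1\geq N_0(g)$ consider the
system of genus $h+m$
\[
\chi_{\underline N}=
(\phi\oplus\iota_{N_1}\psi\oplus\cdots\oplus\iota_{N_k}\psi)^{(m-3k)} .
\]
By Lemma~\ref{absorb}~(ii) there is a $\kappa\in\Gamma_{h+m}$,
depending on $\underline N$, such that
$\chi_{\underline N}=\phi^{(m)}\kappa$. Let $\gamma_j$ be the push on
the first two handles of the $j$-th copy of $\psi$. The elements
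$\gamma_1,\ldots,\gamma_k$ fix $\chi_{\underline N}$, and they commute
because their supports are disjoint. So the elements
$\kappa\gamma_j\kappa^{-1}$ define a homomorphism
$\ZZ^k\to\Gamma(\phi^{(m)})$. Let
$T_{\underline N}\in H_k(\Gamma(\phi^{(m)}))$ be the image of a
generator of $H_k(\ZZ^k)$.

We now add $m'-m$ trivial handles, keeping the same notation. For
$M\geq N_0(g)$ the homomorphism $u_M=u_M(\phi^{(m')},\cdot)$ is an
element of $H^1(\Gamma(\phi^{(m')});\RR)$. By Eq.\eqref{cocycle} and
Lemma~\ref{value},
\[
u_M(\kappa\gamma_j\kappa^{-1})=u_M(\chi_{\underline N},\gamma_j)
=\pm\delta_{MN_j}.
\]
Let $\underline M$ be another increasing sequence with
$M_1\geq N_0(g)$. Then
\begin{equation}\label{det}
\langle u_{M_1}\cup\cdots\cup u_{M_k},T_{\underline N}\rangle
=\pm\det\bigl(\pm\delta_{M_iN_j}\bigr)_{i,j}.
\end{equation}
This equals $\pm1$ if $\underline M=\underline N$, and it is zero
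otherwise. So the images of the classes $T_{\underline N}$ are linearly
independent.
\end{proof}

\section{The case of a background space}

\begin{block}\label{GRW}
Let $X$ be a connected CW-complex with a base point. The moduli space
of surfaces of genus $g$ in $X$ is the homotopy quotient of the space
of maps $(\Sigma_g,\partial\Sigma_g)\to(X,*)$ by
$\mathrm{Diff}_{\partial}(\Sigma_g)$. Such a map $f$ determines a
Hurwitz system $\phi$ with values in $\pi_1(X)$ and a class
$[f]\in H_2(X)$. We call $f$ generating if $\phi$ is. We denote by
$\MM(f)$ the path component of $f$ in the moduli space, and by
$f^{(m)}$ the extension of $f$ by the constant map on $m$ new handles.
There is a natural homomorphism $\pi_1\MM(f)\to\Gamma(\phi)$. If $X$ is
aspherical, then $\MM(f)$ is a classifying space for $\Gamma(\phi)$.

Theorem~1.5 of \cite{GRW}, applied in dimension two to the tangential
structure $BSO(2)\times X$, says the following. The homotopy colimit,
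under addition of trivial handles, of the moduli spaces of generating
maps of all genera admits a homology equivalence to
$\Omega^\infty(MTSO(2)\wedge X_+)$. In particular, for generating $f$,
\begin{equation}\label{limit}
\varinjlim_m H_*(\MM(f^{(m)}))\cong
H_*\bigl(\Omega_0^\infty(MTSO(2)\wedge X_+)\bigr).
\end{equation}
The right-hand side is finitely generated in each degree if $H_*(X)$
is.
\end{block}

\begin{rem}
Let $X=B\Lambda$. Since $\Lambda$ is acyclic,
$MTSO(2)\wedge X_+\simeq MTSO(2)$. By Eq.\eqref{limit} the direct limit
of the groups $\Gamma(\phi^{(m)})$ of Theorem~\ref{stab} has the same
homology as the direct limit of the groups $\Gamma_g$. In particular it
is perfect, although each $\Gamma(\phi^{(m)})$ with $m\geq3$ has
abelianization of infinite rank.
\end{rem}

\begin{lem}\label{maps}
Suppose that $\pi_1(X)=\Lambda$. Given a generating Hurwitz system and
a class in $H_2(X)$, there is a map
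$(\Sigma_g,\partial\Sigma_g)\to(X,*)$ which induces both. It is unique
up to homotopy relative to the boundary.
\end{lem}
\begin{proof}
Every system $\phi$ is induced by a based map from
$S=\Sigma_g/\partial\Sigma_g$. By obstruction theory the group
$H^2(S,*;\pi_2(X))$, with local coefficients, acts transitively on the
based homotopy classes of maps inducing $\phi$, by modifying a map on
the $2$-cell. Since $\phi$ is onto, Poincar\'e duality identifies this
group with the group of coinvariants $\pi_2(X)_\Lambda$. An element of
it changes $[f]$ by its Hurewicz image. Hopf's exact sequence
\[
H_3(\Lambda)\to\pi_2(X)_\Lambda\to H_2(X)\to H_2(\Lambda)
\]
shows that the Hurewicz map $\pi_2(X)_\Lambda\to H_2(X)$ is bijective.
\end{proof}

\begin{thm}\label{background}
Let $X$ be any connected CW-complex with fundamental group $\Lambda$,
and let $f$ be any generating map. Let $k\geq1$ and
$(r+3)k\leq m\leq m'$. Then the image of
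\[
H_k(\MM(f^{(m)});\QQ)\longrightarrow H_k(\MM(f^{(m')});\QQ)
\]
is infinite-dimensional.
\end{thm}
\begin{proof}
Let $\phi$ be the system induced by $f$. Let $\xi$ be as in
\ref{stable} and let $\psi$ be as in the proof of Theorem~\ref{stab}.
By Lemma~\ref{maps} there is a map $b_N:\Sigma_{r+3}\to X$ which
induces $\xi\oplus\iota_N\psi$ and has $[b_N]=0$. Let $\gamma$ be the
push on the first two handles of $\psi$. By the same lemma
$b_N\circ\gamma$ is homotopic to $b_N$ relative to the boundary. So
$\gamma$ lifts to a loop in $\MM(b_N)$.

Given $\underline N=(N_1<\cdots<N_k)$, form the boundary connected sum
of $f,b_{N_1},\ldots,b_{N_k}$ and of the constant map on $m-(r+3)k$
handles. By Lemma~\ref{absorb} its Hurwitz system is equivalent to
$\phi^{(m)}$, and its homology class is $[f]$. By Lemma~\ref{maps} it
lies in $\MM(f^{(m)})$. Letting each summand $b_{N_j}$ run through its
loop, we obtain a map from a $k$-dimensional torus to $\MM(f^{(m)})$
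whose coordinate circles project to the $k$ pushes.

Let $g$ be the genus of $f^{(m')}$. We pull back the classes $u_M$ with
$M\geq N_0(g)$ to $\MM(f^{(m')})$. By Eq.\eqref{cocycle} and
Lemma~\ref{value} their products take the values Eq.\eqref{det} on
these tori. Hence the tori with $N_1\geq N_0(g)$ are linearly
independent in $H_k(\MM(f^{(m')});\QQ)$.
\end{proof}

\begin{rem}
Since $\Lambda$ is finitely presented, one may take for $X$ a finite
$2$-complex or a closed smooth $4$-manifold. Then the limit
Eq.\eqref{limit} is finitely generated in each degree, whereas for
every $k\geq1$ the $k$-th Betti number of $\MM(f^{(m)})$ is infinite
for all large $m$. So for no generating $f$, and in no positive degree,
is the limit attained at a finite stage.
\end{rem}

\end{document}
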